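\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2.}\par\nobreak\smallskip\noindent\ignorespaces}
\setlist[enumerate]{label=\rm(\roman*),nosep}

\title{\Large\bf Tight Hamiltonian Cycles in Uniformly Dense $k$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
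We determine the order of magnitude of the minimum codegree threshold for tight Hamiltonian cycles in uniformly dense $k$-uniform hypergraphs, where density is tested on $(k-2)$-layouts. We prove that, for every $k\ge3$ and every positive density, minimum codegree $(\min\{1/3,C/\sqrt k\}+o(1))n$ forces such a cycle, where $C$ is an absolute constant. The case $k=3$ is a recent theorem of Chen, Han and Liu, who suggested that the threshold is $n/k$ in general. We disprove this for large $k$ by constructing examples with minimum codegree $\Omega(n/\sqrt k)$ and no tight Hamiltonian cycle. We also show that, for $k\ge4$, density with respect to vertex sets alone does not lower the usual threshold $n/2$.
\end{abstract}

\section{Introduction}

Dirac's theorem~\cite{Dirac} states that a graph on $n\ge3$ vertices is Hamiltonian once its minimum degree reaches $n/2$. In a $k$-uniform hypergraph, or $k$-graph, a \emph{tight Hamiltonian cycle} is a cyclic ordering of the vertices in which any $k$ consecutive vertices form an edge. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of edges containing a given set of $k-1$ vertices. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRSz} proved that the codegree threshold for tight Hamiltonian cycles is $(1/2+o(1))n$ for every $k\ge3$.

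The extremal examples for this theorem have large holes, and one may ask how far the threshold falls when holes are forbidden. This leads to uniform density, which goes back to Erd\H{o}s and S\'os~\cite{ES} and comes in several strengths~\cite{AHCHPS,RRS,Towsner}. For $1\le\ell\le k-2$, an \emph{$\ell$-layout} on a set $V$ is a set of the form
\[
K=\Big\{(x_1,\dots,x_k)\in V^k:\ (x_i)_{i\in I}\in G_I\text{ for every }I\in\tbinom{[k]}{\ell}\Big\},
\]
where the sets $G_I\subseteq V^I$ are arbitrary. Let $e_H(K)$ be the number of tuples in $K$ whose entries form an edge of $H$. An $n$-vertex $k$-graph $H$ is \emph{$(\rho,d,\ell)$-dense} if
\[
e_H(K)\ge d|K|-\rho n^k
\]
for every $\ell$-layout $K$ on $V(H)$. When $\ell=k-2$, we simply say \emph{layout} and \emph{$(\rho,d)$-dense}. For $k=3$, a layout is a product of three vertex sets, and we recover the usual notion.

Lenz, Mubayi and Mycroft~\cite{LMM} studied loose cycles in uniformly dense hypergraphs. Tight cycles in $3$-graphs were treated under stronger density assumptions by Aigner-Horev and Levy~\cite{AHL} and by Ara\'ujo, Piga and Schacht~\cite{APS}. For $(\rho,d)$-dense $3$-graphs the codegree problem is now well understood. Chen, Han and Liu~\cite{CHL} proved that codegree $(1/3+\alpha)n$ suffices for all $d,\alpha>0$ and small $\rho$, and that $1/3$ cannot be lowered. Shu~\cite{Shu} determined the threshold for each value of $d$; it equals $1/3$ for $d\le1-1/\sqrt2$. Lin, Wang and Zhou~\cite{LWZ} determined the diagonal thresholds for vertex degree and codegree.

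Chen, Han and Liu~\cite[Concluding remarks]{CHL} asked for an extension to $k$-graphs. They proposed $(k-2)$-layout density as the hypothesis, which we take in the standard sense above, and suggested that the threshold is then $n/k$. We know of no earlier upper bound below $n/2$ for any $k\ge4$. Our first result extends their theorem to every uniformity, with a bound that tends to zero as $k$ grows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all $k\ge3$ and $d,\alpha>0$, there exist $\rho>0$ and $n_0$ such that every $(\rho,d)$-dense $k$-graph $H$ on $n\ge n_0$ vertices with
\[
\delta_{k-1}(H)\ge\Big(\min\Big\{\frac13,\frac{C}{\sqrt k}\Big\}+\alpha\Big)n
\]
contains a tight Hamiltonian cycle.
\end{theorem}

Our second result shows that this is best possible up to the value of $C$. In particular, the suggested threshold $n/k$ is false for all large $k$.

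\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. For all $k\ge3$ and $\rho>0$ and all sufficiently large $n$, there is an $n$-vertex $(\rho,k^{-k})$-dense $k$-graph $H$ with $\delta_{k-1}(H)\ge c_0n/\sqrt k$ and no tight Hamiltonian cycle.
\end{theorem}

The density hypothesis in Theorem~\ref{thm:main} cannot be replaced by $\ell$-layout density with $\ell$ much smaller than $k$.

\begin{theorem}\label{thm:levels}
For all $1\le\ell\le k-2$ and $\gamma>0$, there is $d>0$ such that, for every $\rho>0$ and all sufficiently large $n$, some $n$-vertex $(\rho,d,\ell)$-dense $k$-graph $H$ with
\[
\delta_{k-1}(H)\ge\Big(\min\Big\{\frac12,\,1-\frac{\ell+1}{k}\Big\}-\gamma\Big)n
\]
has no tight Hamiltonian cycle.
\end{theorem}

Thus the threshold remains $n/2$ when $\ell\le k/2-1$, which includes $\ell=1$ for every $k\ge4$. Let $\tau_k$ be the least constant that can replace $\min\{1/3,C/\sqrt k\}$ in Theorem~\ref{thm:main}. The three theorems give
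\begin{equation}\label{eq:tau}
\max\Big\{\frac1k,\frac{c_0}{\sqrt k}\Big\}\le\tau_k\le\min\Big\{\frac13,\frac{C}{\sqrt k}\Big\},
\end{equation}
so $\tau_k=\Theta(k^{-1/2})$. We do not determine the exact value of $\tau_k$ for any $k\ge4$.

\medskip
Section~\ref{sec:pre} contains notation and tools. Section~\ref{sec:lists} introduces the lists on which the upper bound rests, and Section~\ref{sec:dominant} uses them to prove Theorem~\ref{thm:main}. The constructions are in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} discusses what remains open. A sampling lemma is proved in the appendix.

\subsection*{Proof sketch of Theorem~\ref{thm:main}}

As in~\cite{LWZ,Shu}, we use the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS}. They reduce the problem to choosing, in a consistent way, a tight component with a perfect fractional matching and a closed walk of length $1$ modulo $k$. Let $\delta$ be the relative minimum codegree.

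\step{1}{Lists}
Color each $(k-1)$-set by its tight component. The \emph{list} of a $(k-1)$-set $S$ consists of the colors $c$ such that, for a $\delta$-proportion of the vertices $y$, all other $(k-1)$-subsets of $S\cup\{y\}$ have color $c$. A symmetry argument shows that at most a $1/(k\delta)$-proportion of the lists have two or more colors. Uniform density shows that neighboring lists almost always intersect. We run both arguments on ordered tuples, which also produces the closed walk.

\step{2}{A dominant component}
By Step~1, the regions in which the lists are different singletons are separated by a set of density at most $1/(k\delta)$. By vertex isoperimetry, separating two large regions takes density $\Omega(1/\sqrt k)$. So one color dominates when $\delta\ge C/\sqrt k$. When $\delta>1/3$, we instead apply the triangle count of~\cite{CHL} in the link of every $(k-3)$-set, and use density to show that almost all links select the same color.

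\step{3}{Fractional matchings and consistency}
In both cases, many $(k-2)$-sets lie only in edges of the dominant component. Together with linear programming duality, this gives the perfect fractional matching. It also makes the choice of component consistent.

\section{Preliminaries}\label{sec:pre}

We call a set of $k-1$ vertices a \emph{face}, and write $R+x$ and $R-x$ for $R\cup\{x\}$ and $R\setminus\{x\}$. A tuple is \emph{proper} if its entries are distinct, and we then use the same letter for its set of entries. The tuple $T^{i\to y}$ is obtained from $T$ by changing the $i$th entry to $y$. Random vertices and tuples are uniform and independent unless stated otherwise.

Two edges are adjacent if they share a face, and the \emph{tight components} are the connected components for this relation. A \emph{closed tight walk} is a cyclic sequence of vertices, with repetitions allowed, in which any $k$ consecutive terms form an edge. Its \emph{length} is the number of terms. A \emph{perfect fractional matching} gives nonnegative weights to the edges so that the total weight at each vertex is $1$.

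The following is the General Hypergraph Bandwidth Theorem of Lang and Sanhueza-Matamala, with $t=k$ and clusters of size one.

\begin{theorem}[{\cite[Section~3]{LS}}]\label{thm:LS}
For all $k$ and $s$ there is $n_0$ such that the following holds. Let $\mathcal P$ be a family of $s$-vertex $k$-graphs, and for each $G\in\mathcal P$ let $F(G)$ be a spanning tight component of $G$. Suppose that
\begin{enumerate}
\item $F(G)$ has a perfect fractional matching and a closed tight walk of length $1$ modulo $k$;
\item $F(G)\cup F(G')$ is tightly connected whenever $G,G'\in\mathcal P$ arise by deleting different vertices from one $(s+1)$-vertex $k$-graph.
\end{enumerate}
Let $H$ be a $k$-graph on $n\ge n_0$ vertices such that, for every set $R$ of $2k$ vertices, at least a $(1-1/s^2)$-proportion of the $s$-sets $U\supseteq R$ satisfy $H[U]\in\mathcal P$. Then $H$ has a tight Hamiltonian cycle.
\end{theorem}

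To apply it, we need our hypotheses to pass to random subsets. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:inherit}
For all $k\ge3$ and $d,\delta,\alpha,\rho'>0$, there exist $\rho>0$ and $s_0$ such that the following holds for every $s\ge s_0$ and all sufficiently large $n$. Let $H$ be an $n$-vertex $(\rho,d)$-dense $k$-graph with $\delta_{k-1}(H)\ge(\delta+2\alpha)n$, and let $R$ be a set of $2k$ vertices. Then, for at least a $(1-1/s^2)$-proportion of the $s$-sets $U\supseteq R$, the $k$-graph $H[U]$ is $(\rho',d)$-dense and has minimum codegree at least $(\delta+\alpha)s$.
\end{lemma}

We use the standard inequalities of Chernoff and McDiarmid~\cite{McD}, and the following well-known consequence of Harper's vertex-isoperimetric theorem.

\begin{lemma}[\cite{Harper}]\label{lem:harper}
There is an absolute constant $c_{\rm H}>0$ such that every $A\subseteq\{0,1\}^m$ with $|A|\le2^{m-1}$ has at least $c_{\rm H}|A|/\sqrt m$ neighbors outside $A$ in the $m$-dimensional cube.
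\end{lemma}

\section{Classes and lists}\label{sec:lists}

In this section and the next, we fix $k\ge3$, $d,\alpha>0$ and $0<\delta\le1/2$. We let $G$ be a $(\rho,d)$-dense $k$-graph on a set $V$ of $s$ vertices with
\[
\delta_{k-1}(G)\ge(\delta+\alpha)s,
\]
where $\rho$ is small and $s$ is large. We write $o(1)$ for a quantity that tends to zero, uniformly in $G$, as $\rho\to0$ and $s\to\infty$. Note that a random tuple of bounded length is proper with probability $1-o(1)$, and that a layout containing no edge has density at most $\rho/d$ in $V^k$.

An \emph{ordered edge} is a tuple in $V^k$ whose entries form an edge. Join two ordered edges if they differ in exactly one position. The connected components of the resulting graph are the \emph{classes}, and $\cC$ is the set of classes. Similar classes appear in work on Tur\'an densities of tight cycles~\cite{Sankar}.

Starting from an ordered edge, we may replace its entries one after another, with at least $\delta s$ choices each time. Hence $|\cC|\le\delta^{-k}$. Each class lies in one tight component, so there are also at most $\delta^{-k}$ tight components. The symmetric group $S_k$ permutes the positions and thereby acts on $\cC$. A class is \emph{symmetric} if it is fixed by $S_k$.

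\begin{lemma}\label{lem:walk}
A tight component containing a symmetric class has a closed tight walk of length $1$ modulo $k$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_k)$ lie in a symmetric class. Then this class contains ordered edges $e_0,\dots,e_m$ such that $e_0=(x_2,\dots,x_k,x_1)$, $e_m=(x_1,\dots,x_k)$, and consecutive ones differ in one position. Any $k$ consecutive terms of the concatenation $e_je_{j+1}$ form the vertex set of $e_j$ or of $e_{j+1}$. So $x_1e_0e_1\cdots e_{m-1}$ is a closed tight walk, and its length is $1+mk$.
\end{proof}

Let $T\in V^k$ and $i\in[k]$. If the entries of $T$ outside position $i$ are distinct, then all ordered edges that agree with $T$ outside position $i$ lie in one class, which we denote by $\kappa_i(T)$. Otherwise, let $\kappa_i(T)$ be a dummy symbol that is not a class. For $c\in\cC$, put
\[
p_{i,c}(T)=\PP_y\big[\kappa_j(T^{i\to y})=c\text{ for all }j\ne i\big],
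\qquad
L_i(T)=\{c\in\cC:\ p_{i,c}(T)\ge\delta\}.
\]
We call $L_i(T)$ the \emph{$i$th list} of $T$. Neither $\kappa_i(T)$ nor $L_i(T)$ depends on the $i$th entry of $T$. By the codegree condition,
\begin{equation}\label{eq:own}
p_{i,c}(T)\ge\delta+\alpha\qquad\text{whenever }\kappa_i(T)=c\in\cC.
\end{equation}

\begin{lemma}\label{lem:lists}
For a random $T\in V^k$, the following hold.
\begin{enumerate}
\item $\PP\big[|L_k(T)|\ge2\big]\le1/(k\delta)$.
\item $\PP\big[L_1(T)\cap\dots\cap L_k(T)=\emptyset\big]=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call position $i$ \emph{odd} in $T$ if there is a class $c\ne\kappa_i(T)$ with $\kappa_j(T)=c$ for all $j\ne i$. As $k\ge3$, at most one position is odd. By symmetry, position $k$ is therefore odd with probability at most $1/k$. If $|L_k(T)|\ge2$, then $L_k(T)$ contains a class other than $\kappa_k(T)$, so position $k$ is odd in $T^{k\to y}$ for at least $\delta s$ vertices $y$. This proves~(i).

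For~(ii), fix $\eta>0$. Given vertices $y_1,\dots,y_M$, let $\hat p_{i,c}(T)$ be the proportion of $a\in[M]$ such that $\kappa_j(T^{i\to y_a})=c$ for all $j\ne i$. Let $\mathcal E$ be the set of $T$ with $|\hat p_{i,c}(T)-p_{i,c}(T)|>\alpha/3$ for some $i$ and $c$. By Chebyshev's inequality and averaging, we can choose the $y_a$ so that $\PP[\mathcal E]\le\eta$, with $M$ depending only on $k,\delta,\alpha,\eta$.

The value $\kappa_j(T^{i\to y_a})$ depends only on the $k-2$ entries of $T$ outside positions $i$ and $j$. Classifying the tuples by all these values thus partitions $V^k$ into at most $N=(\delta^{-k}+1)^{k^2M}$ layouts, and each $\hat p_{i,c}$ is constant on each of them. Let $\mathcal B$ be the set of $T$ for which no class $c$ satisfies $\hat p_{i,c}(T)\ge\delta+\alpha/2$ for all $i$. Then $\mathcal B$ is a disjoint union of at most $N$ layouts. By~\eqref{eq:own}, every ordered edge in $\mathcal B$ lies in $\mathcal E$. Uniform density now gives $d\,\PP[\mathcal B]-N\rho\le\eta$.

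If $T\notin\mathcal B\cup\mathcal E$, then the lists of $T$ have a common class. So the probability in~(ii) is at most $\eta+(\eta+N\rho)/d$. Since $\eta$ is arbitrary and $N$ does not depend on $\rho$ or $s$, this proves~(ii).
\end{proof}

For $S\in V^{k-1}$, write $L(S)=L_k(S,y)$, where $y$ is arbitrary. Define $f(S)=c$ if $S$ is proper, $L(S)=\{c\}$ and $c$ is symmetric, and put $f(S)=\bot$ if there is no such $c$. By~\eqref{eq:own}, if $f(S)=c$, then every edge containing $S$ lies in the tight component of $c$.

\begin{lemma}\label{lem:f}
For random $S\in V^{k-1}$ and $y\in V$, the following hold.
\begin{enumerate}
\item $\PP[f(S)=\bot]\le1/(k\delta)+o(1)$.
\item For each $i\in[k-1]$, the probability that $f(S)$ and $f(S^{i\to y})$ are two different classes is $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the transposition $(i\ k)$. Then $L_i(S,y)=\pi L(S^{i\to y})$, so Lemma~\ref{lem:lists}(ii) gives
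\begin{equation}\label{eq:twist}
\PP\big[L(S)\cap\pi L(S^{i\to y})=\emptyset\big]=o(1).
\end{equation}
This implies~(ii), as $\pi$ fixes symmetric classes.

Let $c$ be a class with $\pi c\ne c$, and let $X=\{S:L(S)=\{c\}\}$. By the Cauchy--Schwarz inequality, both $S$ and $S^{i\to y}$ lie in $X$ with probability at least $\PP[X]^2$. Hence $\PP[X]=o(1)$ by~\eqref{eq:twist}. The transpositions $(i\ k)$ generate $S_k$, and $|\cC|$ is bounded. So the probability that $L(S)$ consists of a single non-symmetric class is $o(1)$. Proper tuples have nonempty lists, and (i) follows from Lemma~\ref{lem:lists}(i).
\end{proof}

\section{The dominant component}\label{sec:dominant}

Let $F$ be a tight component of $G$. A $(k-2)$-set $Q$ is \emph{pure for $F$} if every edge containing $Q$ lies in $F$, and $F$ \emph{misses} $Q$ if no such edge does. Let $p(F)$ and $q(F)$ be the proportions of $(k-2)$-sets that are pure for $F$ and missed by $F$, respectively. If some $Q$ is pure for $F$, then $F$ is spanning, because every vertex lies in an edge together with $Q$.

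\begin{proposition}\label{prop:dominant}
There is an absolute constant $C$ such that the following holds. Suppose that $\delta>1/3$ or $\delta\ge C/\sqrt k$. Then there is $\gamma=\gamma(\delta)>0$ such that, for small $\rho$ and large $s$, the $k$-graph $G$ has a tight component $F$ that satisfies $p(F)\ge q(F)+\gamma$, contains a symmetric class, and has a perfect fractional matching.
\end{proposition}

Both cases use the following criterion. For $X\colon V\to\mathbb R$, let $\bar X$ be the mean of $X$, and let $X(e)=\sum_{v\in e}X(v)$.

\begin{lemma}\label{lem:farkas}
Let $F$ be a tight component of $G$. Suppose that, for every $X\colon V\to\mathbb R_{\ge0}$ vanishing on at least $\delta s$ vertices, some $e\in F$ satisfies $X(e)\ge k\bar X$. Then $F$ has a perfect fractional matching.
\end{lemma}

\begin{proof}
Otherwise, Farkas' lemma gives $w\colon V\to\mathbb R$ with $\bar w<0$ and $w(e)\ge0$ for all $e\in F$. Let $U$ consist of $\lceil\delta s\rceil$ vertices of largest weight, let $b$ be the least weight in $U$, and put $X=\max\{b-w,0\}$. Then $X$ vanishes on $U$, and $\bar X\ge b-\bar w>b$.

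Take any $e\in F$. Since $\delta_{k-1}(G)>|U|$, we can replace the vertices of $e\cap U$ one at a time to reach an edge $e'\in F$ that avoids $U$ and contains $e\setminus U$. Thus $X(e)\le X(e')=kb-w(e')\le kb<k\bar X$, contrary to the hypothesis.
\end{proof}

\subsection{Codegree above one third}

The first step below is Goodman's triangle count~\cite{Goodman}, which Chen, Han and Liu~\cite{CHL} used for the same purpose when $k=3$.

\begin{proof}[Proof of Proposition~\ref{prop:dominant} when $\delta>1/3$]
Put $\beta=\frac12\big(1-\frac1{3\delta}\big)>0$.

\step{1}{Pure sets in a link}
Fix a $(k-3)$-set $P$, and let $m=s-k+3$. Color each pair $xy$ in $V\setminus P$ by the tight component of the edges containing $P+x+y$. Every pair lies in at least $\delta m$ monochromatic triangles. No triangle has three colors, since its three pairs would be completed to monochromatic triangles by three disjoint sets of size greater than $m/3$. So each non-monochromatic triangle has exactly two vertices at which its pairs differ in color.

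Suppose that $u$ vertices see more than one color. A color that occurs at a vertex occurs there at least $\delta m$ times. Hence each of these $u$ vertices is the center of at least $\delta m(m-1-\delta m)$ two-colored paths of length two. Counting such paths, we get
\[
u\,\delta m(m-1-\delta m)\le2\left(\binom m3-\frac{\delta m}{3}\binom m2\right)=\frac{m(m-1)(m-2-\delta m)}{3},
\]
so $u\le m/(3\delta)$. The set $U_P$ of vertices seeing only one color therefore has size at least $2\beta m\ge\beta s$. Any two of its vertices see the color of the pair joining them. Thus there is a component $F_P$ such that $P+v$ is pure for $F_P$ for every $v\in U_P$.

\step{2}{Almost all links agree}
Suppose that $k\ge4$, and let $F'\ne F''$ be components. Consider the tuples $(P_0,x,v,x',v')\in V^{k-4}\times V^4$ such that $P_0+x+v$ is a $(k-2)$-set pure for $F'$ and $P_0+x'+v'$ is a $(k-2)$-set pure for $F''$. They form a layout with no edge, so their density is at most $\rho/d$. If $F_{P_0+x}=F'$ and $F_{P_0+x'}=F''$, then at least $\beta^2s^2$ pairs $(v,v')$ give such a tuple.

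Summing over $F'$ and $F''$, we see that resampling one entry of a random $P\in V^{k-3}$ changes $F_P$ with probability $o(1)$. The same then holds when all entries are resampled in turn. So there is a component $F$ such that $F_P=F$ with probability $1-o(1)$. This is trivially true for $k=3$ as well. Call $P$ \emph{typical} if it is proper and $F_P=F$.

By Step~1, $p(F)\ge\beta-o(1)$. If $P$ is typical and $x\notin P$, then an edge containing $P+x+v$ with $v\in U_P-x$ lies in $F$. Hence $q(F)=o(1)$, and we may take $\gamma=\beta/2$.

\step{3}{A symmetric class}
Let $T=(P,x,y,v)\in V^k$ be random. By Lemmas~\ref{lem:lists}(ii) and~\ref{lem:f}(i), with probability at least $(1-\frac1{k\delta})\beta-o(1)>0$ all of the following hold: $P$ is typical, $f(P,x,y)\ne\bot$, $v\in U_P$, and the lists of $T$ have a common class $c$. Then $c=f(P,x,y)$, so $c$ is symmetric. Since $c\in L_{k-2}(T)$, there is a vertex $z$ with $\kappa_{k-1}(P,z,y,v)=c$. So $c$ contains an ordered edge through $P+v$, and hence lies in $F$.

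\step{4}{A perfect fractional matching}
As $\delta>1/k$, we can fix $\eps>0$ with $\eps+\frac{1-\delta}{k-1}\le\frac1k$. Let $X$ be as in Lemma~\ref{lem:farkas}, and let $M=\max X$. Let $Y$ consist of $\lceil\eps s\rceil$ vertices with the largest values of $X$, and let $a$ be the least value on $Y$. Then $\bar X\le\eps M+(1-\delta)a$.

Consider the tuples $(P,v,x,y)$ such that $P+v$ is a $(k-2)$-set pure for $F$ and all entries other than $v$ lie in $Y$. They form a layout of density at least $\beta\eps^{k-1}-o(1)$, which must contain an edge. This edge lies in $F$ and has $X$-weight at least $(k-1)a$. Since $F$ is spanning, it also has an edge of $X$-weight at least $M$. If $e$ is the heavier of these two edges, then
\[
\bar X\le\Big(\eps+\frac{1-\delta}{k-1}\Big)X(e)\le\frac{X(e)}k,
\]
and Lemma~\ref{lem:farkas} applies.
\end{proof}

\subsection{Codegree above \texorpdfstring{$C/\sqrt k$}{C/sqrt k}}

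Here isoperimetry takes the place of the triangle count. Lin, Wang, Zhang and Zhou~\cite{LWZZ} recently used vertex isoperimetry to find large tight components, applying it to the missing edges of a dense hypergraph. We apply it to the faces on which $f=\bot$. The passage from fractional matchings to sums of independent random variables follows~\cite{AFHRRS}.

\begin{proof}[Proof of Proposition~\ref{prop:dominant} when $\delta\ge C/\sqrt k$]
Put $\eta=2(1+4/c_{\rm H})/C$, and choose $C$ so large that $2\eta+2/C^2<1/400$. Then $C>1600$. As $\delta\le1/2$, we have $k\ge4C^2$, and hence $(k-2)\delta\ge18^2$. Let $\mu=\PP[f(S)=\bot]$. By Lemma~\ref{lem:f}(i), $\mu\le1/(k\delta)+o(1)\le1/(C\sqrt k)+o(1)$.

\step{1}{One class covers most faces}
Put $m=k-1$, and take independent random $S^0,S^1\in V^m$. For $\omega\in\{0,1\}^m$, let $S^\omega$ be the tuple whose $i$th entry is that of $S^{\omega_i}$, and label $\omega$ by $f(S^\omega)$. By Lemma~\ref{lem:f}(ii), with probability $1-o(1)$ no two adjacent points of the cube are labeled by different classes. Suppose that this event occurs.

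Let $\nu$ be the proportion of points labeled $\bot$. Let $r$ be the proportion labeled by classes other than a most frequent class. If a set of classes labels at most half of the cube, then by Lemma~\ref{lem:harper} it labels a proportion at most $\nu\sqrt m/c_{\rm H}$. We claim that $r\le4\nu\sqrt m/c_{\rm H}$. This is immediate if $r\le1/2$. If $r>1/2$, then each class labels less than half of the cube, so some set of classes labels a proportion between $1/4$ and $1/2$. In that case $4\nu\sqrt m/c_{\rm H}\ge1\ge r$.

Consequently, all but a $2(\nu+r)$-proportion of the points are labeled by the same class as their antipode. Antipodal points correspond to independent random tuples, and $\EE\nu=\mu$. Taking expectations gives
\[
\max_{c\in\cC}\PP[f(S)=c]\ge\sum_{c\in\cC}\PP[f(S)=c]^2\ge1-2\mu\Big(1+\frac{4\sqrt m}{c_{\rm H}}\Big)-o(1)\ge1-\eta-o(1).
\]
Let $c$ attain the maximum. It is symmetric by the definition of $f$. Let $F$ be its tight component.

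\step{2}{Most $(k-2)$-sets are pure}
For $Q\in V^{k-2}$, let $a_1(Q)$, $a_2(Q)$ and $a_3(Q)$ be the proportions of vertices $x$ for which $f(Q,x)$ is $c$, is $\bot$, and is a class other than $c$, respectively. Then
\[
\EE a_1\ge1-\eta-o(1),\qquad\EE a_2=\mu,\qquad\EE[a_1a_3]=o(1),
\]
where the last equality is Lemma~\ref{lem:f}(ii).

Suppose that $Q$ is proper and lies in an edge $Q+x+y$ outside $F$. For at least $\delta s$ vertices $z$, the set $Q+x+z$ is an edge. These edges are also outside $F$, so $f(Q,z)\ne c$ for each such $z$. Thus $a_2+a_3\ge\delta$, and therefore $a_1\le1/2$, or $a_2\ge\delta/2$, or $a_1a_3\ge\delta/4$. By Markov's inequality,
\[
1-p(F)\le2\eta+\frac{2\mu}{\delta}+o(1)\le2\eta+\frac2{C^2}+o(1)<\frac1{400}.
\]
As $q(F)\le1-p(F)$, we may take $\gamma=1/2$.

\step{3}{A perfect fractional matching}
Let $X$ be as in Lemma~\ref{lem:farkas}, where we may assume that $\bar X>0$. Let $u$ be a vertex at which $X$ takes its maximum $M$. For a random $Q=(x_1,\dots,x_{k-2})$, put $Z=\sum_i(X(x_i)-\bar X)$ and $\sigma^2=\EE Z^2$. Since $X$ vanishes on a $\delta$-proportion of $V$, we have $\sigma^2\ge(k-2)\delta\bar X^2$, so $\bar X\le\sigma/18$. We claim that
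\begin{equation}\label{eq:anti}
\PP[Z\ge2\bar X-M]\ge1/324.
\end{equation}
If $M>4\sigma$, then $2\bar X-M<-2\sigma$, and Chebyshev's inequality gives~\eqref{eq:anti}. If $M\le4\sigma$, then $\EE Z^4\le3\sigma^4+M^2\sigma^2\le19\sigma^4$. H\"older's inequality gives $\EE|Z|\ge\sigma/\sqrt{19}$. As $\EE Z=0$, the Cauchy--Schwarz inequality yields
\[
\frac\sigma9\le\EE\max\{Z,0\}\le\frac\sigma{18}+\sigma\,\PP[Z\ge\sigma/18]^{1/2}.
\]
This implies~\eqref{eq:anti}, because $2\bar X-M\le\bar X\le\sigma/18$.

By~\eqref{eq:anti} and Step~2, some proper $Q$ avoids $u$, is pure for $F$, and has $Z\ge2\bar X-M$. Any edge $e$ containing $Q+u$ lies in $F$ and satisfies $X(e)\ge(k-2)\bar X+Z+M\ge k\bar X$. So Lemma~\ref{lem:farkas} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $\alpha\le1/6$. Put $\delta=\min\{1/3,C/\sqrt k\}+\alpha/3$. Apply Proposition~\ref{prop:dominant} with $\alpha/3$ in place of $\alpha$. We obtain $\gamma,\rho'>0$ such that, for large $s$, its conclusion holds for every member of the family $\mathcal P$ of $s$-vertex $(\rho',d)$-dense $k$-graphs with minimum codegree at least $(\delta+\alpha/3)s$. For $G\in\mathcal P$, let $F(G)$ be the resulting component. It is spanning because $p(F(G))>0$, and it satisfies Theorem~\ref{thm:LS}(i) by Lemma~\ref{lem:walk}.

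To check Theorem~\ref{thm:LS}(ii), let $G=G^+-u$ and $G'=G^+-u'$ belong to $\mathcal P$, and write $F=F(G)$ and $F'=F(G')$. Since $p(F)+p(F')\ge q(F)+q(F')+2\gamma$, we may assume by symmetry that $p(F)\ge q(F')+\gamma$. Taking $s>k/\gamma$, we find a $(k-2)$-set $Q$ that avoids $u$ and $u'$, is pure for $F$, and lies in an edge $e\in F'$. If $u\in e$, we use the codegree condition in $G'$ to replace $u$ by another vertex. Now $e$ is an edge of $G$ containing $Q$, so $e\in F\cap F'$. Thus $F\cup F'$ is tightly connected. The same comparison within one graph shows that $F(G)$ is uniquely determined by $G$.

Finally, choose $\rho$ and a large $s$ by Lemma~\ref{lem:inherit}, again with $\alpha/3$ in place of $\alpha$. For large $n$, every $H$ as in the theorem then satisfies the last hypothesis of Theorem~\ref{thm:LS}, and so has a tight Hamiltonian cycle.
\end{proof}

\section{Lower bound constructions}\label{sec:lower}

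Both constructions are random, and their density comes from the following observation.

\begin{lemma}\label{lem:conc}
Fix $\ell<j\le k$ and $d,\rho>0$. Attach independent random variables to the $j$-subsets of an $n$-set. Let $H$ be a $k$-graph in which the presence of each $k$-set is determined by the variables of its $j$-subsets. If all but $O(n^{k-1})$ of the $k$-sets are edges with probability at least $d$, then $H$ is $(\rho,d,\ell)$-dense with probability tending to $1$.
\end{lemma}

\begin{proof}
For a fixed $\ell$-layout $K$, we have $\EE e_H(K)\ge d|K|-O(n^{k-1})$. Each of the at most $n^j$ variables affects $e_H(K)$ by $O(n^{k-j})$. By McDiarmid's inequality, $e_H(K)<d|K|-\rho n^k$ with probability $\exp(-\Omega(n^j))$. There are only $2^{O(n^\ell)}$ choices of $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We will color the faces red and blue so that every face extends to many monochromatic $k$-sets and every $(k-2)$-set sees both colors. Two extra vertices then destroy Hamiltonicity, as in the $3$-uniform example of Ara\'ujo, Piga and Schacht~\cite{APS}. A uniformly random coloring would give a codegree exponentially small in $k$. To reach $n/\sqrt k$, we need a blue family that covers every $(k-2)$-set, although every face has many extensions that create no new blue face.

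There are two ingredients. The first is a system of labels in a fixed group. Its proof starts from a small example in which sums cover the group and differences do not, a phenomenon related to Haight's construction~\cite{Haight}.

\begin{lemma}\label{lem:group}
There are a finite abelian group $\Gamma$, disjoint sets $A,B\subseteq\Gamma$, and a subset $W^*$ of $W=A\cup B$ with the following properties.
\begin{enumerate}
\item $(A\setminus W^*)+(B\setminus W^*)=\Gamma$.
\item For every $\sigma\in\Gamma$, each of $A\cap W^*$ and $B\cap W^*$ contains an element $p$ that is \emph{safe for $\sigma$}, meaning that $\sigma+p+w=w'$ with $w,w'\in W$ implies $w'=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $D=\{0,1,3\}$ and $D'=\{2,4,5\}$ in $\mathbb Z_7$ satisfy $D+D'=\mathbb Z_7$ and $0\notin D-D'$. For a large integer $t$, put
\[
\Gamma=(\mathbb Z_7^3)^t,\qquad A_0=(\mathbb Z_7\times\{0\}\times D)^t,\qquad B_0=(\{0\}\times\mathbb Z_7\times D')^t,\qquad W_0=A_0\cup B_0.
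\]
Then $A_0\cap B_0=\emptyset$ and $A_0+B_0=\Gamma$. Moreover, $|W_0|\le|W_0-W_0|\le\eps|\Gamma|$, where $\eps=4(6/7)^t$.

Let $r=40$ and $N=6r$, and choose $p_1,\dots,p_N\in\Gamma$ independently at random. Call $j\in[N]$ \emph{bad for $\sigma$} if, for some $i,l\in[N]$ with $l\ne j$, one of the relations
\[
\sigma+p_j\in W_0-W_0,\qquad\sigma+p_j+p_i\in W_0,\qquad\sigma+p_j-p_l\in-W_0,\qquad\sigma+p_j+p_i-p_l=0
\]
holds. Each relation involves at most three indices, and $p_j$ has coefficient $1$ or $2$ in it. As $|\Gamma|$ is odd, the relation has probability at most $\eps$ conditionally on all variables other than $p_j$.

If $3r$ indices are bad for $\sigma$, we can greedily select $r$ of them, each with a witnessing relation, so that no selected index appears in an earlier relation. A fixed sequence of relations of this kind holds with probability at most $\eps^r$. So the probability that some $\sigma$ has $3r$ bad indices is at most $343^t(4N^3\eps)^r$. This tends to zero as $t\to\infty$, since $343\,(6/7)^{40}<1$. With probability tending to $1$, the $p_j$ are also distinct and outside $W_0$.

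Fix a suitable $t$ and an outcome with these properties. Put $W^*=\{p_1,\dots,p_N\}$, and obtain $A$ and $B$ by adding $3r$ elements of $W^*$ to $A_0$ and the other $3r$ to $B_0$. For every $\sigma$, each half contains some $p_j$ with $j$ not bad for $\sigma$. The four relations cover all solutions of $\sigma+p_j+w=w'$ with $w'\ne p_j$, so $p_j$ is safe for $\sigma$.
\end{proof}

Labels cannot detect the exchange of two vertices with the same label. The second ingredient handles such exchanges, and it is the source of the scale $k^{-1/2}$. It is a variant of the tribes function of Ben-Or and Linial~\cite{BL}.

Put $\theta=1/(2\sqrt k)$, and let $0\le t\le k$. A \emph{$t$-lock} on a set $V$ is a sequence of $M=\lceil\theta(1-\theta)^{-t}\rceil$ independent random subsets $D_1,\dots,D_M$ of $V$, each containing every vertex independently with probability $\theta$. A $t$-set \emph{opens} the lock if it avoids one $D_i$ and has at least two vertices in each of the others.

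\begin{lemma}\label{lem:lock}
Let $R\subseteq V$ be a $t$-set.
\begin{enumerate}
\item The set $R$ opens a $t$-lock with probability at least $\theta/3$.
\item For every outcome of the lock, there is a set $Y$ of the form $V$, $D_i$ or $V\setminus(D_i\cup D_j)$ such that $R-v+x$ does not open the lock for any $v\in R$ and $x\in Y\setminus R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
(M-1)\,\PP\big[|R\cap D_1|\le1\big]\le\theta\Big(1+\frac{t\theta}{1-\theta}\Big)\le\theta+\frac1{4(1-\theta)}\le\frac23.
\]
So $R$ opens the lock with probability at least $M(1-\theta)^t/3\ge\theta/3$.

For~(ii), let $J=\{i:|R\cap D_i|\le1\}$. Take $Y=V$ if $J=\emptyset$, and $Y=D_i$ if $J=\{i\}$. In both cases $R-v+x$ meets every set of the lock. If $J$ contains two indices $i$ and $j$, take $Y=V\setminus(D_i\cup D_j)$. Then $R-v+x$ has at most one vertex in $D_i$ and at most one in $D_j$.
\end{proof}

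Now let $n$ be large, and let $V$ be a set of $n-2$ vertices. Give each $v\in V$ two labels $\lambda(v),\lambda'(v)\in W$, so that every pair in $W^2$ is used at least $m=n/(2|W|^2)$ times. For $R\subseteq V$, let $\lambda(R)$ and $\lambda'(R)$ be the sums of the respective labels over $R$. Put
\[
\zeta=\frac{\theta m}{4n}=\frac1{16|W|^2\sqrt k}.
\]

\begin{lemma}\label{lem:F}
There is a family $\cF$ of subsets of $V$ such that the following hold for every $R\subseteq V$ with $|R|<k$ and every $w\in W$.
\begin{enumerate}
\item At least $\zeta n$ vertices $y\notin R$ with $\lambda(y)=w$ satisfy $R+y\in\cF$.
\item At least $\zeta n$ vertices $x\notin R$ with $\lambda(x)=w$ satisfy $R-v+x\notin\cF$ for all $v\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\sigma\in\Gamma$, fix an element $p(\sigma)\in W^*$ that is safe for $\sigma$. For $R\subseteq V$, put
\[
R^\circ=\{v\in R:\ \lambda'(v)=p(\lambda'(R))\}.
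\]
For every $K\subseteq V$ with $|K|\le k$ and every $0\le t\le k$, take an independent $t$-lock $\mathcal L(K,t)$. A set $R$ of size at most $k$ belongs to $\cF$ if $-\lambda'(R)\in W$ and $R^\circ$ opens $\mathcal L(R\setminus R^\circ,|R^\circ|)$.

For~(i), use Lemma~\ref{lem:group}(i) to write $-\lambda'(R)=a+b$ with $a,b\in W\setminus W^*$. Consider the at least $m-k$ vertices $y\notin R$ with labels $(w,a)$. Each has $-\lambda'(R+y)=b\in W$. Since $a\notin W^*$, the set $(R+y)^\circ$ is a subset of $R$ that does not depend on $y$. So different vertices $y$ use different locks, and the events $R+y\in\cF$ are independent. Each has probability at least $\theta/3$ by Lemma~\ref{lem:lock}(i). Chernoff's inequality and a union bound show that (i) holds for all $R$ and $w$ with probability tending to $1$.

In the same way, with probability tending to $1$, every set $Y$ of a form listed in Lemma~\ref{lem:lock}(ii), in every lock, contains at least $\theta m/2$ vertices with each pair of labels. Here we use that $(1-\theta)^2\ge\theta$. Fix an outcome with both properties.

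For~(ii), let $p=p(\lambda'(R))$. Let $Y$ be given by Lemma~\ref{lem:lock}(ii) for $R^\circ$ and $\mathcal L(R\setminus R^\circ,|R^\circ|)$. There are at least $\zeta n$ vertices $x\in Y\setminus R$ with labels $(w,p)$. Suppose that $R'=R-v+x\in\cF$ for such an $x$ and some $v\in R$. Then $w_1=-\lambda'(R')$ lies in $W$, and $\lambda'(R)+p+w_1=\lambda'(v)$. As $p$ is safe, $\lambda'(v)=p$. Hence $v\in R^\circ$, $\lambda'(R')=\lambda'(R)$ and $(R')^\circ=R^\circ-v+x$. This set is tested against the same lock as $R^\circ$, and does not open it by the choice of $Y$. This contradicts $R'\in\cF$.
\end{proof}

For $R\subseteq V$, let $R_A$ and $R_B$ be the sets of vertices of $R$ whose label $\lambda$ lies in $A$ and in $B$, respectively. Define
\[
\cZ=\Big\{T\in\tbinom Vk:\ \lambda(T)=0,\ T_A\in\cF,\ T_B\in\cF\Big\},
\]
and let $\partial\cZ$ be the set of faces contained in a member of $\cZ$.

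\begin{lemma}\label{lem:Z}
The family $\cZ$ has the following properties.
\begin{enumerate}
\item Every face in $\partial\cZ$ lies in at least $\zeta n$ members of $\cZ$.
\item Every $(k-2)$-subset of $V$ lies in at least $\zeta n$ members of $\partial\cZ$.
\item For every face $S\subseteq V$, at least $\zeta n$ vertices $x\notin S$ satisfy $S-v+x\notin\partial\cZ$ for all $v\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), let $v\in T\in\cZ$, say with $v\in T_A$. Lemma~\ref{lem:F}(i), applied to $T_A-v$ and $w=\lambda(v)$, gives $\zeta n$ vertices $y$ with $T-v+y\in\cZ$.

For~(ii), let $Q$ be a $(k-2)$-set, and write $-\lambda(Q)=a+b$ with $a\in A$ and $b\in B$. By Lemma~\ref{lem:F}(i), there are $\zeta n$ vertices $x$ with $\lambda(x)=a$ and $Q_A+x\in\cF$, and there is a vertex $y$ with $\lambda(y)=b$ and $Q_B+y\in\cF$. Each such $x$ gives $Q+x+y\in\cZ$.

For~(iii), let $\sigma=\lambda(S)$. Since $A$ and $B$ are disjoint, we may assume by symmetry that $-\sigma\notin A$. Let $p\in A\cap W^*$ be safe for $\sigma$. Let $x$ be any of the $\zeta n$ vertices given by Lemma~\ref{lem:F}(ii) for $S_A$ and $w=p$. Suppose that $T=S-v+x+y\in\cZ$ for some $v\in S$ and some vertex $y$. Then $\sigma+p+\lambda(y)=\lambda(v)$. Hence $\lambda(v)=p\in A$ and $\lambda(y)=-\sigma\notin A$. It follows that $T_A=S_A-v+x\notin\cF$, a contradiction.
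\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Color each face in $\partial\cZ$ blue with probability $1-1/k$ and red otherwise, independently. Color all other faces in $V$ red. Add two new vertices $u_{\rm b}$ and $u_{\rm r}$. The edges of $H$ are the $k$-subsets of $V$ whose faces all have the same color, the sets $S+u_{\rm b}$ with $S$ blue, the sets $S+u_{\rm r}$ with $S$ red, and all $k$-sets containing both new vertices.

Each $k$-subset of $V$ is an edge with probability at least $k^{-k}$. By Lemma~\ref{lem:conc} with $j=k-1$, the $k$-graph $H$ is $(\rho,k^{-k})$-dense with probability tending to $1$.

Next we bound the codegrees. By Lemma~\ref{lem:Z}(iii), every red face lies in at least $\zeta n$ edges. Applying the same statement to any face containing a $(k-2)$-set $Q\subseteq V$, we see that $Q+u_{\rm r}$ also lies in at least $\zeta n$ edges. A blue face has at least $\zeta n$ extensions in $\cZ$. These are edges independently, each with probability $(1-1/k)^{k-1}>1/e$. Similarly, each of the faces through $Q$ given by Lemma~\ref{lem:Z}(ii) is blue with probability at least $2/3$, which deals with $Q+u_{\rm b}$. A face containing both new vertices has full codegree. By Chernoff's inequality, with probability tending to $1$ we have
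\[
\delta_{k-1}(H)\ge\frac{\zeta n}3=\frac{c_0n}{\sqrt k},\qquad\text{where }c_0=\frac1{48|W|^2}.
\]
This constant is absolute, since $W$ does not depend on $k$.

Finally, suppose that $H$ has a tight Hamiltonian cycle. One of its two arcs between the new vertices has the form $u_{\rm b}x_1\cdots x_tu_{\rm r}$ with $t\ge k-1$. The face $x_1\cdots x_{k-1}$ is blue and the face $x_{t-k+2}\cdots x_t$ is red. But any two successive faces along $x_1\cdots x_t$ lie in a common edge inside $V$, and so have the same color. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:levels}}

We perturb the construction of Han and Zhao~\cite{HZ} at random. For $k=3$, the result is Shu's two-part construction~\cite{Shu}.

\begin{proof}
Let $j=\max\{\ell+1,\lfloor k/2\rfloor\}$. Partition the vertices into sets $A$ and $B$ with $|B|=\lfloor\max\{j/k,1/2\}n\rfloor+1$. For large $n$, we have $jn<k|B|<(j+1)n$ and $|A|\ge\min\{1/2,1-(\ell+1)/k\}n-1$.

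Mark each $j$-subset of $B$ independently with probability $\eps$, where $\eps=\eps(k,\gamma)>0$ is small. A $k$-set $T$ with $|T\cap B|=j$ is an edge if $T\cap B$ is marked. A $k$-set $T$ with $|T\cap B|=j+1$ is an edge if no $j$-subset of $T\cap B$ is marked. All $k$-sets with any other number of vertices in $B$ are edges. Lemma~\ref{lem:conc} gives the required density with $d=\min\{\eps,(1-\eps)^{j+1}\}$.

Consider a face $S$. If $|S\cap B|<j$ or $S\cap B$ is marked, then every further vertex of $A$ extends $S$ to an edge. If $|S\cap B|>j$, then every further vertex of $B$ does. By Chernoff's inequality, with probability tending to $1$ each remaining face has $((1-\eps)^j-o(1))|B|$ extensions in $B$. This gives the codegree bound.

Call an edge \emph{low} if it has at most $j$ vertices in $B$, and \emph{high} otherwise. A face shared by a low edge and a high edge would meet $B$ in a $j$-set that is both marked and unmarked. So the $n$ edges of a tight Hamiltonian cycle would be all low or all high. Each vertex lies in $k$ of them, which gives $k|B|\le jn$ or $k|B|\ge(j+1)n$. Both are false.
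\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Chen, Han and Liu~\cite{CHL} also asked whether $\delta_2(H)\ge n/3$ suffices when $k=3$. A small change to the last construction shows that it does not, so the term $\alpha$ in Theorem~\ref{thm:main} cannot be dropped. Take $k=3$, $j=2$, $\eps=d=1/10$ and $0<\rho\le1/100$. Let $|A|=\lceil n/3\rceil+\lfloor\rho n\rfloor-1$, and leave unmarked all pairs that meet a fixed set $B_0\subseteq B$ of size $\lfloor\rho n\rfloor$. The tuples meeting $B_0$ cost at most $3d\rho n^3$ in the density inequality. So, with probability tending to $1$, the $3$-graph is $(\rho,d)$-dense and has minimum codegree at least $|A|-1\ge(1/3+\rho)n-3$.

A tight Hamiltonian cycle would have to consist of low edges, since the high edges lie in $B$. Give weights $1$, $-1/2$ and $-2$ to the vertices of $A$, $B\setminus B_0$ and $B_0$, respectively. Every low edge has nonnegative weight, whereas the total weight is $\frac32(|A|-n/3-|B_0|)<0$. Hence there is no such cycle.

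We have not optimized the constants in~\eqref{eq:tau}. In particular, $c_0$ is so small that Theorem~\ref{thm:lower} beats $n/k$ only for very large $k$. The value $1/k$ may still be correct for small $k$, and the first open case is $1/4\le\tau_4\le1/3$.

\begin{problem}
Is $\tau_4=1/4$? Does $\tau_k\sqrt k$ converge as $k\to\infty$?
\end{problem}

The threshold for $(\rho,d,\ell)$-dense $k$-graphs with $k/2-1<\ell<k-2$ also remains open. Theorems~\ref{thm:lower} and~\ref{thm:levels} give lower bounds in this range, but our proof of Lemma~\ref{lem:lists}(ii) needs $(k-2)$-layouts.

\appendix
\section{Proof of Lemma~\ref{lem:inherit}}\label{app}

We combine the weak regularity argument of Frieze and Kannan~\cite{FK} with the Cauchy--Schwarz doubling of~\cite{AHCHPS,Towsner}.

\begin{proof}
Let $I_1,\dots,I_m$ be the $(k-2)$-subsets of $[k]$. For a finite set $\Omega$ and $g\colon\Omega^k\to[-1,1]$, let $\|g\|$ be the maximum of $|\EE[g\mathbf 1_K]|$ over all layouts $K$ on $\Omega$.

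\step{1}{A count that controls the norm}
For $0\le j\le m$ and $i\in[k]$, put $J_i=\{l\le j:i\notin I_l\}$. Take independent random elements $X_{i,\xi}\in\Omega$ for $i\in[k]$ and $\xi\in\{0,1\}^{J_i}$. For $\omega\in\{0,1\}^j$, let $X^\omega=(X_{i,\omega|_{J_i}})_{i\in[k]}$. With $j=m$, define $\Lambda(g)=\EE\prod_\omega g(X^\omega)$. We claim that
\begin{equation}\label{eq:box}
\|g\|^{2^m}\le\Lambda(g)\le2^m\|g\|.
\end{equation}

For the first inequality, write $\mathbf 1_K=\phi_1\cdots\phi_m$, where $\phi_l$ is $\{0,1\}$-valued and depends only on the positions in $I_l$. Put
\[
u_j=\EE\prod_{\omega\in\{0,1\}^j}\Big(g(X^\omega)\prod_{l>j}\phi_l(X^\omega)\Big).
\]
Condition on the variables $X_{i,\xi}$ with $i\in I_{j+1}$, which determine all factors $\phi_{j+1}$. The Cauchy--Schwarz inequality removes these factors and duplicates the other variables, giving $u_j^2\le u_{j+1}$. Since $u_0=\EE[g\mathbf 1_K]$ and $u_m=\Lambda(g)$, the first inequality follows.

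For the second, note that if $\omega_l=1$, then $X^\omega$ and $X^{\mathbf 0}$ share variables only in the positions of $I_l$. After we fix all variables outside $X^{\mathbf 0}$, the factors with $\omega\ne\mathbf 0$ thus form a product of $m$ functions with values in $[-1,1]$, the $l$th depending only on the positions in $I_l$. Each of them is a difference of two $[0,1]$-valued functions, and these are averages of indicator functions. This proves~\eqref{eq:box}.

\step{2}{Approximating $H$}
Let $V=V(H)$, and let $\mathbf 1_H\colon V^k\to\{0,1\}$ indicate the ordered edges. Choose $\eta>0$ with $(2^m\eta)^{1/2^m}\le\rho'/8$. Layouts are closed under intersection, and the complement of a layout is a disjoint union of at most $m$ layouts.

Start with the trivial partition of $V^k$, and let $h$ be the conditional expectation of $\mathbf 1_H$ on the current partition. If a layout witnesses $\|\mathbf 1_H-h\|>\eta$, refine the partition by this layout and the pieces of its complement. This increases $\EE h^2$ by at least $\eta^2$. The process therefore ends with a partition into at most $N=(m+1)^{1/\eta^2}$ layouts for which $g=\mathbf 1_H-h$ satisfies $\|g\|\le\eta$. Put $\psi=\max\{d-h,0\}$. Applying the density of $H$ to each part gives $\EE\psi\le N\rho$. We take $\rho=\rho'/(8N)$.

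\step{3}{Sampling}
For $z\in V^s$ and a function $\varphi$ on $V^k$, let $\varphi_z(i_1,\dots,i_k)=\varphi(z_{i_1},\dots,z_{i_k})$, a function on $[s]^k$. Let $\Delta(z)$ be the maximum of $\EE[(d-\mathbf 1_H)_z\mathbf 1_K]$ over all layouts $K$ on $[s]$. If $z$ is proper and $\Delta(z)\le\rho'$, then $H[z]$ is $(\rho',d)$-dense. Since $d-\mathbf 1_H\le\psi-g$, the value $\Delta(z)$ is at most $\|g_z\|$ plus the mean of $\psi_z$.

Now let $z$ be random. Distinct indices give independent vertices, so the mean of $\psi_z$ has expectation $\EE\psi+O_k(1/s)$, and $\EE_z\Lambda(g_z)=\Lambda(g)+O_k(1/s)$. By~\eqref{eq:box} and Jensen's inequality,
\[
\EE_z\Delta(z)\le N\rho+O_k(1/s)+\big(2^m\eta+O_k(1/s)\big)^{1/2^m}\le\rho'/2
\]
for large $s$. Changing one entry of $z$ changes $\Delta(z)$ by at most $k/s$. By McDiarmid's inequality, $\Delta(z)\le3\rho'/4$ with probability $1-e^{-\Omega(s)}$. Replacing the first $2k$ entries by the vertices of $R$ increases $\Delta$ by at most $2k^2/s\le\rho'/4$.

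After this replacement, fix $k-1$ indices and condition on their entries being a given face. At least $s-3k$ other entries are still random, and each extends this face to an edge with probability at least $\delta+2\alpha$. By Chernoff's inequality and a union bound, all these faces have at least $(\delta+\alpha)s$ extensions in the sample with probability $1-e^{-\Omega(s)}$.

Finally, the modified tuple is proper with probability $1-O(s^2/n)$. Conditionally on this event, its entries form a uniformly random $s$-set containing $R$. The failure probability is therefore $e^{-\Omega(s)}+O(s^2/n)$, which is at most $1/s^2$ when $s$ and then $n$ are large.
\end{proof}

\end{document}
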